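\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\Prym}{\overline{P_{g+1}}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MT}{MT}

\begin{document}

\title{On geodesics through Jacobians and the Prym locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a general curve $C$ of genus $g\geq 6$, no geodesic of the Siegel metric through $[JC]$ lies in the Prym locus $\Prym$, whatever its direction. The curves for which this fails form a Zariski closed subset of $M_g$ of dimension exactly $2g-2$. S.~Torelli had treated general curves of genus $g\geq7$ and directions tangent to the Jacobian locus of rank less than $\Cliff C-3$. For ranks in her range we prove the result for every curve, without the tangency assumption.
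\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Siegel metric makes the moduli space $A_g$ of principally polarized abelian varieties a locally symmetric orbifold, and its geodesics test how curved a subvariety is. This test has been applied to the Jacobian locus $\overline{J_g}$ and to the Prym locus $\Prym$, the closure of the set of Prym varieties of \'etale double covers of curves of genus $g+1$. By the work of Wirtinger and Beauville \cite{Be}, the first locus lies in the second, and the second differs from $A_g$ exactly when $g\geq6$.

S.~Torelli \cite[Theorem 1.1]{To} proved the following. If $C$ is a general curve of genus $g\geq 7$, and $0\neq\zeta\in T_{[JC]}J_g$ has rank less than $\Cliff C-3$, then the geodesic with direction $\zeta$ is not locally contained in $\Prym$. The ranks allowed are below $g/2$, whereas a general direction has rank $g$. Two questions arise.

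\smallskip
{\bf Question 1.} Can the assumptions on the direction be dropped?

{\bf Question 2.} How general does the curve have to be?
\smallskip

A \emph{geodesic} of $A_g$ will mean the image of a non-constant geodesic of the Siegel space $H_g$. Being real analytic, it either lies in a given closed subvariety or meets it for a discrete set of times. Its direction at $[A]$ is a symmetric map $\zeta:H^{1,0}(A)\to H^{0,1}(A)$, and its \emph{rank} is the rank of $\zeta$. We call $A$ \emph{Hodge generic} if its Mumford--Tate group is $GSp_{2g}$. Put
$$E_g=\{[C]\in M_g \mid \text{some geodesic through $[JC]$ lies in $\Prym$}\}.$$

\begin{theorem}\label{main}
Let $g\geq 6$. Then $E_g$ is Zariski closed in $M_g$ and $\dim E_g=2g-2$. In particular, for a general curve $C$ and every nonzero $\zeta\in T_{[JC]}A_g$, the geodesic with direction $\zeta$ is not locally contained in $\Prym$.

The set $E_g$ contains all bielliptic curves. It contains no curve with Hodge generic Jacobian and, if $g$ is odd, no curve with $\End JC=\bZ$.
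\end{theorem}

The bound on $g$ is optimal, since $E_g=M_g$ for $g\leq 5$. The bielliptic curves show that in no genus does the statement hold for all curves and all directions. For directions of small rank, however, generality is not needed.

\begin{theorem}\label{every}
Let $C$ be any smooth curve of genus $g\geq6$, and let $\zeta\in T_{[JC]}A_g$ have rank $k\geq1$. The geodesic with direction $\zeta$ is not locally contained in $\Prym$ in either of the following cases:
\begin{itemize}
\item[(i)] $k<\Cliff C-3$;
\item[(ii)] $k\leq (g-50)/18$, $\Cliff C\geq5$, and $C$ has no involution.
\end{itemize}
\end{theorem}

The upper bound in Theorem \ref{main} is a case of the next result. For algebraic loci, it answers in the negative Question 2 of \cite{To}, which asks for a proper sublocus of $A_g$ containing the geodesics tangent to $J_g$.

\begin{theorem}\label{any}
Let $g\geq2$ and let $V\subsetneq A_g$ be a closed subvariety. The union $E(V)$ of the geodesics lying in $V$ is Zariski closed and contains no Hodge generic point. Its preimage in $M_g$ has dimension at most $2g-2$.
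\end{theorem}

For geodesics inside $J_g$, ranks below $\Cliff C$ are excluded in \cite[Lemma 3.1]{To}, following \cite{GPT}, and Colombo, Frediani and Pirola \cite{CFP} exclude them already at second order. For the Prym locus, Colombo and Frediani \cite{CF} bound the dimension of totally geodesic submanifolds. A recent preprint of Chen \cite{Ch} announces the Coleman--Oort conjecture for $g\geq1000$; it concerns special subvarieties of $\overline{J_g}$ and is not used here. We do not decide whether, for large $g$, a geodesic \emph{tangent} to $J_g$ at some special curve can lie in $\Prym$. Our bielliptic geodesics are not tangent, so for tangent directions $2g-2$ is only an upper bound.

Theorem \ref{any} rests on the fact that the Zariski closure of a geodesic is totally geodesic. We deduce this from the Ax--Schanuel theorem of Mok, Pila and Tsimerman \cite{MPT}, applied to many time translates of the geodesic at once. Closely related statements are due to Ullmo and Yafaev \cite{UY1,UY2}; see also \cite[Theorem E]{BCFN}. The proof of Theorem \ref{every} starts, as in \cite{BGN,GPT,To}, from a line subbundle of the Kodaira--Spencer extension. We add a local analysis of the foliation that this subbundle defines. It replaces the count of moduli in Case 3 of \cite{To}, where generality was used.

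Section \ref{prel} contains the results we quote and the lemmas on families of double covers. Theorem \ref{any} is proved in Section \ref{secany}, and Theorems \ref{main} and \ref{every} in Section \ref{secmain}.

\section{Preliminaries}\label{prel}

\subsection{Prym varieties near a Jacobian}
The Prym map extends to a proper map, with image $\Prym$, on the moduli space of allowable double covers of stable curves of genus $g+1$ \cite[\S\S5--6]{Be}. A cover is of \emph{type $(*)$} if the fixed points of its involution are exactly the nodes, and the branches there are not exchanged. The \emph{Wirtinger cover} of $C/(p\sim q)$ is the connected \'etale double cover formed by two copies of $C$. Its Prym variety is $JC$. An allowable cover of an irreducible one-nodal curve is either a Wirtinger cover or of type $(*)$. In the latter case its Prym variety is isogenous to that of the normalized cover, which has two branch points.

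\begin{lemma}\label{fibre}
Let $\Cliff C\geq3$, and let $\tilde X_0\to X_0$ be an allowable cover with Prym variety $JC$. Then $\tilde X_0$ has two components $C^+,C^-$ with normalization $C$ that are exchanged by the involution. Hence $X_0$ is either $C/(p\sim q)$ or $C$ with a tail of arithmetic genus one.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.4]{Be}, the Prym variety is a polarized product. There is one Jacobian factor for each pair of exchanged components, and the remaining factor is the Prym variety of a cover of type $(*)$. As $JC$ is indecomposable, it suffices to show that it is not the Prym variety of a cover $\tilde B\to B$ of type $(*)$.

Suppose it is. If $B$ is a union of two subcurves meeting in two points, the Prym variety is a product of two Prym varieties of type $(*)$ whose bases have fewer components \cite[Lemma 4.11]{Be}. So we may assume that complementary subcurves of $B$ meet in at least four points. By the main theorem of \cite{Sh}, $B$ is then hyperelliptic, trigonal, hyperelliptic with two points identified, or a plane quintic. The last case gives $g=5$, which is impossible.

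In the other cases $B$ is a limit of smooth trigonal curves, so $\tilde B\to B$ is a limit of \'etale covers of such curves. Their Prym varieties are Jacobians of curves with a $g^1_4$ \cite{Re}. Thus $C$ has a $g^1_4$, a contradiction.
\end{proof}

Throughout, $\Delta$ is a disc with coordinate $t$, which we shrink freely. By a \emph{base change} we mean $t\mapsto t^m$.

\begin{lemma}\label{lift}
Let $\Cliff C\geq3$, and let $c:\Delta\to H_g$ be a holomorphic arc lying over $\Prym$, with $c(0)$ over $[JC]$. After a base change, $c$ is, for $t\neq0$, the anti-invariant period map of a family of double covers of smooth curves $\tilde X_t\to X_t$. The family has one of three types, labelled by $\beta$, where $h$ is the genus of $X_t$:
\begin{itemize}
\item $\beta=0$: $h=g+1$, the covers are connected and \'etale, and their limit is as in Lemma \ref{fibre};
\item $\beta=1$: $h=g$, there are two branch points, and $X_t$ tends to $C$;
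\item $\beta=2$: $h=g$, the covers are trivial, and $X_t$ tends to $C$.
\end{itemize}
\end{lemma}

\begin{proof}
By properness, after a base change $c$ lifts to a family of allowable covers. Lemma \ref{fibre} describes the central member. If all its nodes are smoothed, then $\beta=0$. If a separating node persists, the cover stays trivial over the component of genus $g$, and the Prym variety is the Jacobian of that component. This gives $\beta=2$. Otherwise the nearby base curves are irreducible with one node, and their normalizations tend to $C$. Normalizing gives $\beta=2$ for Wirtinger covers and $\beta=1$ for covers of type $(*)$.
\end{proof}

\subsection{Linear series and their limits}\label{series}
In the setting of Lemma \ref{lift}, let $\cX\to\Delta$ be the stable family of the curves $X_t$. We use the following standard fact. The existence of divisors with prescribed numbers of sections, or of an involution, is a constructible condition on moduli. So if such data exist for all $t$ in some open set, then after a base change they exist in a family over $\Delta\setminus\{0\}$, meromorphic at $0$. We then say that the \emph{general} $X_t$ carries them.

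\begin{lemma}\label{limit}
{\rm(a)} A $g^r_e$ on the general $X_t$ induces a base point free $g^r_{e'}$ on $C$ with $e'\leq e$. If $e'=e$, both series are given by a morphism $\cX\to\bP^r$, which contracts the tail if there is one.

{\rm(b)} If the general $X_t$ has an involution, so does $C$.
\end{lemma}

\begin{proof}
(a) View the series as a space of meromorphic functions on $\cX$. Those with no pole along $C$ form a free $\bC\{t\}$-module of rank $r+1$. A basis restricts to independent functions on $C$, since $t$ vanishes simply along $C$. Resolve the rational map $\cX\dashrightarrow\bP^r$ given by this basis. Its degrees on the components of the central fibre are non-negative and add up to at most $e$. If $C$ takes all the degree, the other components are contracted, and the map descends to the normal surface $\cX$.

(b) The involution extends to $\cX$ and preserves $C$. An automorphism of finite order over $\Delta$ that fixes $C$ pointwise has identity differential at a general point of $C$, and so is trivial.
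\end{proof}

We also use Castelnuovo's estimates \cite[III.2]{ACGH}. For a base point free birational $g^r_e$ with $r\geq2$ on a curve of genus $h$,
\begin{equation}\label{cast}
h\leq\sum_{j\geq1}\max\{0,\,e-1-j(r-1)\}.
\end{equation}
If moreover $e\geq2r-1$, the products of two sections of the series span a space of dimension at least $3r$. On a curve with no involution, it follows that
\begin{equation}\label{third}
\text{every $g^r_e$ with $e\leq h-1$ satisfies } 3r\leq e+1 .
\end{equation}
Indeed, a map of degree at least $3$ onto its image gives $e\geq3r$, while a birational map with $e\leq 3r-2$ gives $h\leq e-1$ by \eqref{cast}.

\subsection{Geodesics, monodromy and Mumford--Tate groups}\label{hodge}
Regard $H_g$ as an open subset of the Lagrangian Grassmannian $\check H_g$ of $\bC^{2g}$, a point being its space $H^{1,0}$. An \emph{orbit arc} is a non-constant map
$$c:\Delta\to H_g,\qquad c(t)=\exp(t\theta)x,\qquad x\in H_g,\quad \theta\in\mathfrak{sp}_{2g}(\bC).$$
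The geodesic with direction $\zeta$ is obtained by taking $\theta=\zeta+\bar\zeta$ and $t$ real. It lies in a closed subvariety if and only if this orbit arc does. Since $\theta$ kills $\ker\zeta$ and commutes with $\exp(t\theta)$,
\begin{equation}\label{flat}
\text{$c'(t)$ has the same rank as $\zeta$, and its kernel is the constant subspace $\ker\zeta$}
\end{equation}
(compare \cite[\S3]{GPT}).

Let $\psi:H_g\to S$ be the quotient by the principal congruence subgroup of level $3$. For a holomorphic map $c$ from a polydisc to $H_g^l$, we use the following notation:
\begin{itemize}
\item $W(c)$ is the Zariski closure of its image in $\check H_g^l$;
\item $Z(c)$ is the Zariski closure of the image of $\psi\circ c$ in $S^l$;
\item $G(c)\subset Sp_{2g}^l$ is the connected algebraic monodromy group of the smooth locus of $Z(c)$, with the marking given by $c$;
\item $\MT(c)$ is the Mumford--Tate group at a very general point of the polydisc.
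\end{itemize}
The group $\MT(c)$ contains the Mumford--Tate group at every point. It is the generic Mumford--Tate group of $Z(c)$, because Hodge loci are algebraic.

\begin{theorem}\label{quoted}
{\rm(a)} $G(c)$ is semisimple and normal in $\MT(c)$.

{\rm(b)} The orbit $\cD(c)=G(c)(\bR)^+c(0)$ is a totally geodesic complex submanifold containing the image of $c$. Its image under $\psi$ is the smallest weakly special subvariety containing $Z(c)$.

{\rm(c)} $\dim W(c)+\dim Z(c)\geq\dim\cD(c)$.
\end{theorem}

Part (a) is the theorem of Deligne and Andr\'e \cite[Theorem 1]{An}, and (b) is in \cite[\S\S3--4]{Mo}. Part (c) is \cite[Theorem 1.1]{MPT}, applied to $W(c)\times Z(c)$ and the arithmetic quotient of $\cD(c)$.

We also need a consequence of the classification of Satake, Deligne and Serre; see \cite[\S4]{Pi}.

\begin{theorem}\label{list}
Let $\End A=\bZ$. The complexified Lie algebra of the Hodge group of $A$ is a sum of an odd number $r$ of copies of a simple algebra $\mathfrak s$, and the Hodge cocharacter is non-trivial on only one of them. Moreover $H^1(A,\bC)=\Lambda^{\boxtimes r}$, where $(\mathfrak s,\Lambda)$ is among
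\begin{gather*}
(\mathfrak{sp}_{2m},\text{standard}),\qquad (\mathfrak{sl}_{2m},\wedge^m)\ \text{ with $m\geq3$ odd},\\
(\mathfrak{so}_{2m+1},\text{spin})\ \text{ with }m\geq5,\qquad (\mathfrak{so}_{2m},\text{half-spin})\ \text{ with }m\geq6 .
\end{gather*}
\end{theorem}

\subsection{Flat forms and line subbundles}\label{forms}
Suppose that $\Cliff C\geq3$ and that a geodesic of rank $k$ through $[JC]$ lies in $\Prym$. Apply Lemma \ref{lift} to its orbit arc, and restrict the total space $\tilde\cX$ of the covers to a small disc $\Delta'\subset\Delta\setminus\{0\}$. For a fibre $\pi:\tilde X\to X$ write $\pi_*\cO_{\tilde X}=\cO_X\oplus\eta^{-1}$. Then $\deg\eta=1$ if $\beta=1$, and $\deg\eta=0$ otherwise. The anti-invariant part $F$ of $\pi_*(\Omega^1_{\tilde\cX}|_{\tilde X})$ is an extension
\begin{equation}\label{ext}
0\to\eta^{-1}\to F\to\omega_X\otimes\eta\to0,\qquad \det F=\omega_X,
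\end{equation}
whose coboundary map is the derivative of the period map.

By \eqref{flat}, the kernel of this map is spanned by families of holomorphic forms with constant periods. Integrate such a family along the fibres, differentiate on $\tilde\cX$, and take the anti-invariant part. This lifts it to a closed holomorphic $1$-form. If $\beta=2$, add the form equal to $\pm dt$ on the two sheets. We obtain a space $U$ of closed anti-invariant $1$-forms on $\tilde\cX$ such that, on every fibre,
$$U\simeq H^0(F),\qquad h^0(F)=h-1-k+\beta .$$

Suppose that each $F$ has a line subbundle $M$ with $h^0(M)\geq2$, or that each has one with degree at least a given positive number. Such subbundles are parametrized by countably many analytic spaces over $\Delta'$. So, replacing $\Delta'$ by a smaller disc, we can choose $M$ holomorphically in $t$. Put
$$N=F/M=\omega_X\otimes M^{-1},\qquad s=h^0(N),\qquad n=\operatorname{rank}\big(H^0(F)\to H^0(N)\big)\leq s .$$
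As $\deg M>0$, the map $M\to\omega_X\otimes\eta$ is nonzero. Let $D=\sum e_p\,p$ be its zero divisor, and let $d=\deg D$. Then $d>0$, since \eqref{ext} does not split. We have $N=\eta^{-1}(D)$ and, by Riemann--Roch,
\begin{equation}\label{deg}
\deg N=k+s+n-\beta,\qquad d=\deg N+\deg\eta .
\end{equation}
On a still smaller disc, $s$ and $n$ are constant, and the points of $D$ move along disjoint sections with constant multiplicities. We may also assume that each of these sections either consists of branch points or avoids them.

\begin{lemma}\label{key}
On each fibre over $\Delta'$, and for each $m\geq1$, there is a subspace $U_m\subset H^0(M)$ of codimension at most $mn$ with the following property. Let $p\in D$ and $e=e_p$. If $p$ is a branch point, the sections in $U_m$ vanish at $p$ to order at least $me$. Otherwise, for a suitable coordinate $z$ at $p$ and trivialization of $M$, they lie in the ring
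$$\bC\{z^{e+1}\}+z^{m(e+1)}\bC\{z\},$$
which has codimension $me$ in $\bC\{z\}$.
\end{lemma}

\begin{proof}
Centre $t$ at the given fibre. Let $U_m\subset U$ consist of the forms whose image in $N$ is divisible by $t^{m+1}$. The images of $U$ in the spaces $H^0(N)$ form a vector bundle of rank $n$. Hence $U_m$ has codimension at most $mn$ in $U_0=H^0(M)$.

Let $v$ be the meromorphic vector field on $\tilde\cX$ that is annihilated by $M$ and satisfies $dt(v)=1$. Suppose $v$ has a pole of order $a$ along a section $z=0$. Then $z^av$ is holomorphic and transverse to the section. It therefore has a local first integral $x$ that equals $t$ on $z=0$. The equation $v(x)=0$ shows that $t-x$ is $z^{a+1}$ times a unit. After rescaling $z$, in the coordinates $(x,z)$ we have
$$t=x+z^{a+1},\qquad v=\frac{1}{(a+1)z^a}\,\frac{\partial}{\partial z}.$$
A form in $U_m$ is closed, so it is locally $df$, and $\partial f/\partial z$ is divisible by $t^{m+1}$. Thus
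$$f(x,z)=f(x,0)+\int_0^z(x+w^{a+1})^{m+1}f_1(x,w)\,dw$$
with $f_1$ holomorphic. On the fibre we have $x=-z^{a+1}$, and so
\begin{equation}\label{local}
df|_{t=0}\in\big(z^a\,\bC\{z^{a+1}\}+z^{(m+1)(a+1)}\,\bC\{z\}\big)\,dz .
\end{equation}
If $p$ is not a branch point, then $a=e$ and $z^e\,dz$ generates $M\subset\omega_X\otimes\eta$. The claim follows.

If $p$ is a branch point, take a coordinate $w$ above $p$ that is odd for the involution. Then $F$ is generated by $dw$ and $w\,dt$, and $M$ by $w^{2e}dw+(\text{unit})\,w\,dt$. Hence $a=2e-1$. The orders of vanishing below $2e(m+1)$ allowed by \eqref{local} are all odd, whereas an anti-invariant form vanishes to even order. So the form vanishes to order at least $e(m+1)$ as a section of $\omega_X\otimes\eta$, and at least $me$ as a section of $M$.
\end{proof}

\section{The theorem for an arbitrary subvariety}\label{secany}

\begin{proposition}\label{closure}
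For every orbit arc $c$ we have $Z(c)=\psi(\cD(c))$. If $c(0)$ is Hodge generic, then $Z(c)=S$.
\end{proposition}

\begin{proof}
Write $c(t)=\exp(t\theta)x$, and put $Z=Z(c)$, $G=G(c)$ and $\cD=\cD(c)$. Fix $l>\dim H_g$. The product map $c^l:\Delta^l\to H_g^l$ has $Z(c^l)=Z^l$ and $G(c^l)=G^l$. Choose $a\in\Delta^l$ very general, so that the point $c^l(a)$ has Mumford--Tate group $\MT(c^l)$. For small $t$, set
$$c_a(t)=\big(c(t+a_1),\dots,c(t+a_l)\big).$$

We claim that $G(c_a)=G^l$. Each projection $Z(c_a)\to Z$ is dominant. On smooth open subsets it therefore induces a map of fundamental groups whose image has finite index. So $G(c_a)$ lies in $G^l$ and surjects onto each factor. Also $\MT(c_a)=\MT(c^l)\supset G^l$, so $G^l$ normalizes $G(c_a)$ by Theorem \ref{quoted}(a). Taking commutators with the $i$-th factor shows that $G(c_a)$ contains the $i$-th copy of $[G,G]=G$. This proves the claim, and hence $\cD(c_a)=\cD^l$.

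Since $c(t+a_i)=\exp(a_i\theta)c(t)$, the variety $W(c_a)$ lies in the image of the algebraic map
$$\check H_g\to\check H_g^l,\qquad y\mapsto\big(\exp(a_1\theta)y,\dots,\exp(a_l\theta)y\big).$$
Theorem \ref{quoted}(c), applied to $c_a$, now gives
$$\dim H_g+l\dim Z\ \geq\ l\dim\cD .$$
As $l>\dim H_g$, this forces $\dim Z\geq\dim\cD$. Thus $Z=\psi(\cD)$.

If $x$ is Hodge generic, then $G$ is normal in $GSp_{2g}$. It is non-trivial because $c$ is non-constant. So $G=Sp_{2g}$ and $\cD=H_g$.
\end{proof}

The first half of the next proof recovers a bound of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}.

\begin{lemma}\label{generic}
Let $Y\subset M_g$ be an irreducible subvariety in which no curve has Hodge generic Jacobian. Then $\dim Y\leq2g-2$.
\end{lemma}

\begin{proof}
Lift $Y$ to Teichm\"uller space, and take a very general smooth point $[C]$, with tangent space $T\subset H^1(T_C)=H^0(\omega_C^2)^\vee$. All Hodge tensors of $JC$ stay Hodge along $Y$.

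Suppose first that $R=\End(JC)\otimes\bR\neq\bR$. For $\epsilon\in R$ with Rosati adjoint $\epsilon^\dagger$, we have
$$\xi(\epsilon\alpha\cdot\alpha')=\xi(\alpha\cdot\epsilon^\dagger\alpha'),\qquad \xi\in T,\quad \alpha,\alpha'\in H^0(\omega_C).$$
If some symmetric $\epsilon$ is not scalar, its eigenspaces give a non-trivial splitting $H^0(\omega_C)=V'\oplus V''$, and $T$ annihilates $V'\cdot V''$. Otherwise there is an $\epsilon$ with $\epsilon^\dagger=-\epsilon$ and $\epsilon^2=-1$. It has an eigenspace $V'\subset H^0(\omega_C)$ of dimension at least $g/2$, and $T$ annihilates $V'\cdot V''$ with $V''=V'$. In both cases Hopf's lemma gives
$$\dim V'\cdot V''\geq\dim V'+\dim V''-1\geq g-1 .$$
Hence $\dim T\leq2g-2$.

Now suppose that $\End JC=\bZ$, and apply Theorem \ref{list}. The Torelli map is injective, so $\dim Y\leq\dim\mathfrak s^{-1,1}$, where $\mathfrak s$ is the factor on which the cocharacter is non-trivial. If $r\geq3$, this is at most $(\dim\Lambda)^2/4\leq g/4$. If $r=1$, the standard case is excluded, and we bound $\dim\mathfrak s^{-1,1}$ by the number of positive roots. In the three remaining cases,
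$$m(2m-1)\leq\tbinom{2m}{m}-2,\qquad m^2\leq2^m-2,\qquad m(m-1)\leq2^{m-1}-2,$$
and each right-hand side is $2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
As $S\to A_g$ is finite, we may replace $V$ by its preimage in $S$. By Proposition \ref{closure}, $E(V)$ has no Hodge generic point. The same proposition shows that $E(V)$ is the set of initial points of the orbit arcs lying in $V$. Indeed, if $c$ is such an arc, then $V$ contains the image of every geodesic of $\cD(c)$.

We now show that $E(V)$ is Zariski closed; compare Ullmo's results \cite{Ul} on weakly special subvarieties. Let $\cH$ be the algebraic de Rham bundle of the universal family over $S$, and let $\rho:\mathfrak{sp}(\cH)\to T_S$ send $\theta$ to the induced map $\cH^{1,0}\to\cH/\cH^{1,0}$. On the total space of $\mathfrak{sp}(\cH)$, let $\delta$ be the vector field whose value at $\theta$ is the horizontal lift of $\rho(\theta)$. It is algebraic, because the Gauss--Manin connection is.

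On $H_g\times\mathfrak{sp}_{2g}(\bC)$ the integral curves of $\delta$ are $t\mapsto(\exp(t\theta)x,\theta)$. The points whose integral curve lies over $V$ are the common zeros of the functions $\delta^jf$, where $j\geq0$ and $f$ runs over the local equations of $V$. They form a Zariski closed set $\Sigma$. So $E(V)$, the projection of $\Sigma\setminus\ker\rho$, is constructible.

The unit vectors whose geodesics lie in $V$ form a closed subset of the sphere bundle of $S$. Hence $E(V)$ is also closed in the classical topology, and therefore Zariski closed. Lemma \ref{generic} applies to each component of its preimage in $M_g$.
\end{proof}

\section{Proof of the main results}\label{secmain}

\subsection{Bielliptic curves and the proof of Theorem \ref{main}}
The covers used below are the classical ones over bielliptic curves; see \cite{Nar}.

\begin{lemma}\label{biell}
If $C$ is bielliptic, then $\Prym$ contains a geodesic of rank $1$ through $[JC]$.
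\end{lemma}

\begin{proof}
Let $\sigma$ be the bielliptic involution. Write $E=C/\sigma$ as $y^2=f(x)$, with $f$ cubic, in such a way that the point at infinity has two distinct preimages $p,q$. View $1-tx$ as a section of $\cO_C(2p+2q)$. In the total space of $\cO_C(p+q)$ consider the curves and the involution
$$\tilde X_t:\ w^2=1-tx,\qquad \iota(z,w)=(\sigma z,-w).$$
For small $t$, the zeros of $1-tx$ are near $p$ and $q$, so $\iota$ acts freely. For small $t\neq0$, the curve $\tilde X_t$ is a double cover of $C$ with four branch points. It is therefore smooth and connected, of genus $2g+1$. For $t=0$ we get two copies of $C$ meeting transversally over $p$ and $q$. This is the Wirtinger cover of $C/(p\sim q)$. So the Prym varieties $P_t$ define an arc $\Delta\to H_g$ lying over $\Prym$, with $P_0=JC$.

For $t\neq0$, the anti-invariant forms on $\tilde X_t$ are spanned by the $(g-1)$-dimensional space $H^0(\omega_C)^-$ and by $dx/(yw)$. The former have constant periods. The latter is pulled back from the elliptic curve $E_t:(yw)^2=f(x)(1-tx)$. Hence the arc lies in the set of points of $H_g$ that contain a fixed $(g-1)$-dimensional subspace. This set is a totally geodesic copy of $H_1$, with tangent directions of rank $1$.

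The arc is non-constant, because the isogeny factor $E_t$ of $P_t$ has non-constant modulus. So it fills a neighbourhood of its initial point in this copy of $H_1$, and the lemma follows.
\end{proof}

\begin{remark}
\rm For $g\geq4$ this geodesic is not tangent to $J_g$. Indeed, $\omega_C$ is the pullback of a line bundle $L$ of degree $g-1$ on $E$, and $H^0(\omega_C)^-=H^0(L)$. Thus $H^0(\omega_C)^-\cdot H^0(\omega_C)=H^0(L^2)\oplus H^0(L)=H^0(\omega_C^2)$, so no nonzero class in $H^1(T_C)$ kills $H^0(\omega_C)^-$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
For $g\geq6$ we have $\dim\Prym\leq3g<\dim A_g$. By Theorem \ref{any}, $E_g$ is closed, has dimension at most $2g-2$, and contains no curve with Hodge generic Jacobian. By Lemma \ref{biell} it contains the bielliptic locus, which has dimension $2g-2$. Finally, in Theorem \ref{list} the number $2g=(\dim\Lambda)^r$ is divisible by $4$ unless $r=1$ and $\Lambda$ is standard. So for odd $g$, a Jacobian with $\End JC=\bZ$ is Hodge generic.
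\end{proof}

\subsection{Proof of Theorem \ref{every}(i)}
Suppose that the geodesic lies in $\Prym$ and that $\Cliff C\geq k+4$. Then $g\geq2k+9$, and
\begin{equation}\label{star}
\text{$C$ has no $g^r_e$ with $r\geq1$, $e\leq g$ and $e-2r\leq k+3$.}
\end{equation}
Indeed, such a series has $(r,e)\neq(1,g)$, so $h^1\geq g-e+r\geq2$ and it contributes to the Clifford index. By Lemma \ref{limit}, the general $X_t$ has no such series either.

We use the notation of \S\ref{forms}. If $\beta=2$, the geodesic lies locally in $J_g$, so $\zeta$ is an asymptotic direction. This requires $k\geq\Cliff C$ by \cite[Theorem 1.1]{CFP}. Hence $\beta\leq1$.

The Grassmannian of planes in $H^0(F)$ has dimension $2(g-k)-4\geq h$. So the map $\wedge^2H^0(F)\to H^0(\omega_X)$ kills a nonzero decomposable element. This gives a line subbundle $M\subset F$ with $h^0(M)\geq2$. If an effective divisor $B$ imposes $b$ conditions on $H^0(M)$, Riemann--Roch gives
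\begin{equation}\label{rr}
h^0(N(B))=s+\deg B-b .
\end{equation}

\smallskip
{\bf\em Case 1: $s\geq2$.} Both $M$ and $N$ have at least two sections. By \eqref{deg}, their common Clifford index is $\deg N-2s+2\leq k+2$. One of them has degree at most $h-1\leq g$, contradicting \eqref{star}.

\smallskip
{\bf\em Case 2: $s\leq1$ and $n=0$.} Here $U_2=H^0(M)$. For $p\in D$, the divisor $4p$ imposes at most two conditions on this space, by Lemma \ref{key}. So $N(4p)$ has two sections and degree at most $k+5$, contradicting \eqref{star}.

\smallskip
{\bf\em Case 3: $s=n=1$.} Now $d=k+2$, $\deg N=k+2-\beta$, and $U_1$ has codimension at most one in $H^0(M)$. If $p$ is a multiple point of $D$, then $3p$ imposes at most one condition on $U_1$. By \eqref{rr}, $N(3p)$ has two sections, which again contradicts \eqref{star}. So $D$ is reduced. For each $p\in D$, the divisor $2p$ imposes at most one condition on $U_1$. Therefore
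\begin{equation}\label{subsets}
h^0(N(2I))\geq\deg I\qquad\text{for all }0\leq I\leq D .
\end{equation}
Taking $\deg I=2$ gives a pencil of degree $k+6-\beta$, so $\beta=0$.

The section of $N=\eta^{-1}(D)$ is a non-constant anti-invariant function $\varphi$ on $\tilde X_t$. Its polar divisor is $\pi^*D'$, with $D'\leq D$ of degree $d'\leq k+2$. As explained in \S\ref{series}, we may take $\varphi$ and the points of $D$, satisfying \eqref{subsets}, to be defined over $\Delta\setminus\{0\}$ and meromorphic at $0$. We now let $t\to0$. Let $C^\circ\subset C$ be the set of points that are smooth on $X_0$, and let $j$ be the number of points of $D'$ whose limit is not in $C^\circ$.

\smallskip
\emph{Suppose $j\leq3$.} Let $a(t)$ be the value of $\varphi$ along a section through a general point of $C^+$, and let $m$ be the order of $\varphi-a$ along $C^+$. Put $\chi=(\varphi-a)/t^m$. Its restriction to $C^+$ is nonzero and vanishes at the chosen point, so it is non-constant, of some degree $e$. On $\tilde X_t$ the function $\chi$ has degree $2d'$, and the covering involution sends it to $-\chi-2a/t^m$.

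If $a/t^m$ is holomorphic at $0$, then $\chi$ also has degree $e$ on $C^-$, so $e\leq d'$. Otherwise take a general $\lambda\in\bC$. The function $(\chi-\lambda)t^m/a$ restricts to the constant $-2$ on $C^-$. By the argument principle, each smooth point of $\tilde X_0$ on $C^-$ is the limit of as many zeros of $\chi-\lambda$ as poles. Thus $d'-j$ zeros tend to such points. At most $d'+j$ zeros remain for $C^+$, so $e\leq d'+j$. In both cases $e\leq k+5$, contradicting \eqref{star}.

\smallskip
\emph{Suppose $j\geq4$.} Let $I\leq D$ consist of four points whose limits are not in $C^\circ$, and put $L=N(2I)$, of degree $e=k+10\leq g$. By \eqref{subsets} and \eqref{star}, $h^0(L)=4$, and the series induced on $C$ has the full degree $e$. By Lemma \ref{limit}, $|L|$ defines a morphism $\cX\to\bP^3$ that sends $X_0\setminus C^\circ$ to one point $o$. For $p\in I$ we have $h^0(L(-2p))\geq3$ by \eqref{subsets}. So $X_t\to\bP^3$ has zero derivative at the four points of $I$.

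Project from a general line. This gives maps $X_t\to\bP^1$ and $C\to\bP^1$ of degree $e$, with total ramification $2g+2e$ and $2g+2e-2$ respectively. The ramification of the second map on $C^\circ$ is the limit of ramification of the first away from $I$. It is therefore at most $2g+2e-4$. Hence the second map has ramification at least $2$ on $C\setminus C^\circ$.

It follows that a general plane through $o$ cuts $C$ with total multiplicity at least $3$ on the finite set $C\setminus C^\circ$. Projection from $o$ then gives a net of degree at most $k+7$ on $C$, contradicting \eqref{star}. \qed

\subsection{Proof of Theorem \ref{every}(ii)}
Suppose that the geodesic lies in $\Prym$, and use \S\ref{forms} again, with any $\beta$. By Lemma \ref{limit} we may assume that $X$ has no involution and no pencil of degree at most $6$. By Nagata's theorem \cite{Nag}, $F$ has a line subbundle $M$ with
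$$\deg M\geq\tfrac12(\deg F-h)=\tfrac12(h-2)>3k+8 .$$
By \eqref{deg}, $M$ and $N$ have Clifford index at most $k+2-\beta$. One of them has degree at most $h-1$, and then at most $3(k+2-\beta)+2$ by \eqref{third}. It must be $N$. Hence
$$\deg N\leq d\leq3k+8,\qquad h\geq g\geq6d+2 .$$

\smallskip
{\bf\em Case 1: $d>3n$.} The dimension $u$ of $U_5$ satisfies
$$u\geq h^0(M)-5n=h-1-\deg N+s-5n .$$
Since $s\geq n$ and $12n\leq4d-4$, we get $3(u-1)-\deg M\geq h-6d>0$. So the map defined by $U_5$ has degree less than $3$ onto its image, and is therefore birational. Its image has degree at least $2(u-1)$, by Clifford's theorem and Riemann--Roch. Castelnuovo's estimate gives $\dim U_5\cdot U_5\geq3u-3$.

By Lemma \ref{key}, the products in $U_5\cdot U_5\subset H^0(M^2)$ satisfy $5d$ linear conditions on their restriction to $B=\sum5(e_p+1)p$. These conditions are independent, since $\deg B\leq10d$ and so $\deg M^2(-B)\geq4h-4-12d\geq2h$. Thus
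$$3h-3-2\deg N-5d\ \geq\ 3(h-1-\deg N+s-5n)-3 .$$
This gives $5(d-3n)\leq\deg N-3s+3\leq(d-3n)+3$, which is impossible for $d-3n\geq1$.

\smallskip
{\bf\em Case 2: $d\leq3n$.} Then $s\geq n\geq1$. If $s=1$, \eqref{deg} gives $k=1$ when $\beta\leq1$, and $k\leq3$ when $\beta=2$. As $\Cliff C\geq5$, the first is excluded by part (i) and the second by \cite[Theorem 1.1]{CFP}.

So $s\geq2$, and $|N|$ is a series of dimension $s-1$ and degree at most $3s$. Suppose that $s=2$, or that its map has degree at least $3$ onto the image. Projection from $s-2$ general points of the image then gives a pencil of degree at most $3s-3(s-2)=6$, which is excluded. Hence $s\geq3$ and the map is birational. Since $d-1\leq3s-1\leq8(s-2)$, inequality \eqref{cast} gives
$$h\leq\frac{(d-1)^2}{2(s-2)}\leq4(d-1),$$
contradicting $h\geq6d+2$. \qed

\begin{thebibliography}{BCFN21}

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris. \emph{Geometry of algebraic curves, Vol.~I}. Springer, 1985.

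\bibitem[And92]{An} Y.~Andr\'e. Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part. \emph{Compositio Math.} 82 (1992), 1--24.

\bibitem[BCFN21]{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo. A differential approach to Ax--Schanuel, I. arXiv:2102.03384.

\bibitem[Bea77]{Be} A.~Beauville. Prym varieties and the Schottky problem. \emph{Invent. Math.} 41 (1977), 149--196.

\bibitem[BGN18]{BGN} M.~A. Barja, V.~Gonz\'alez-Alonso and J.~C. Naranjo. Xiao's conjecture for general fibred surfaces. \emph{J. Reine Angew. Math.} 739 (2018), 297--308.

\bibitem[CF19]{CF} E.~Colombo and P.~Frediani. A bound on the dimension of a totally geodesic submanifold in the Prym locus. \emph{Collect. Math.} 70 (2019), 51--57.

\bibitem[CFP24]{CFP} E.~Colombo, P.~Frediani and G.~P. Pirola. Asymptotic directions in the moduli space of curves. arXiv:2405.08641.

\bibitem[CGT92]{CGT} C.~Ciliberto, G.~van der Geer and M.~Teixidor i Bigas. On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms. \emph{J. Algebraic Geom.} 1 (1992), 215--229.

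\bibitem[Che26]{Ch} J.~Chen. On the Coleman--Oort conjecture. arXiv:2612.29287.

\bibitem[GPT19]{GPT} A.~Ghigi, G.~P. Pirola and S.~Torelli. Totally geodesic subvarieties in the moduli space of curves. arXiv:1902.06098.

\bibitem[Moo98]{Mo} B.~Moonen. Linearity properties of Shimura varieties, I. \emph{J. Algebraic Geom.} 7 (1998), 539--567.

\bibitem[MPT19]{MPT} N.~Mok, J.~Pila and J.~Tsimerman. Ax--Schanuel for Shimura varieties. \emph{Ann. of Math.} 189 (2019), 945--978.

\bibitem[Nag70]{Nag} M.~Nagata. On self-intersection number of a section on a ruled surface. \emph{Nagoya Math. J.} 37 (1970), 191--196.

\bibitem[Nar92]{Nar} J.~C. Naranjo. Prym varieties of bi-elliptic curves. \emph{J. Reine Angew. Math.} 424 (1992), 47--106.

\bibitem[Pin98]{Pi} R.~Pink. $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture. \emph{J. Reine Angew. Math.} 495 (1998), 187--237.

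\bibitem[Rec74]{Re} S.~Recillas. Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves. \emph{Bol. Soc. Mat. Mexicana} 19 (1974), 9--13.

\bibitem[Sho84]{Sh} V.~V. Shokurov. Prym varieties: theory and applications. \emph{Math. USSR Izv.} 23 (1984), 83--147.

\bibitem[Tor20]{To} S.~Torelli. On the Jacobian locus in the Prym locus and geodesics. arXiv:2001.02113.

\bibitem[Ull14]{Ul} E.~Ullmo. Applications du th\'eor\`eme d'Ax--Lindemann hyperbolique. \emph{Compos. Math.} 150 (2014), 175--190.

\bibitem[UY18a]{UY1} E.~Ullmo and A.~Yafaev. Algebraic flows on Shimura varieties. \emph{Manuscripta Math.} 155 (2018), 355--367.

\bibitem[UY18b]{UY2} E.~Ullmo and A.~Yafaev. Holomorphic curves in compact Shimura varieties. \emph{Ann. Inst. Fourier} 68 (2018), 647--659.

\end{thebibliography}

\end{document}
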